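\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\overline{N}}

\title{Rainbow powers of Hamilton cycles under exact minimum degree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An edge-colored graph is $k$-bounded if no color is used more than $k$ times, and strongly edge-colored if its color classes are induced matchings. We prove rainbow versions of the P\'osa--Seymour theorem with no asymptotic error term. For every $r\geq 3$ there is $\mu>0$ such that, for large $n$, every properly edge-colored $\mu n$-bounded graph on $n$ vertices with minimum degree at least $(1-\frac1r)n$ contains a rainbow $(r-1)$th power of a Hamilton cycle. This fails for improper colorings. If a color may appear $\ell\geq2$ times at a vertex, then the additional minimum degree that is needed has order exactly $\ell$. For strongly edge-colored graphs we show that minimum degree greater than $(1-\frac1r)n$ suffices, with no bound on the color classes. As an application, we obtain the exact rainbow Hajnal--Szemer\'edi theorem for both classes of colorings. For $r\geq3$, only asymptotic results were known before.
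\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $c(e)$ denotes the color of an edge $e$. An edge-colored graph is \textit{$k$-bounded} if each color is used on at most $k$ edges, and \textit{locally $\ell$-bounded} if each color is used on at most $\ell$ edges at any vertex. When $\ell=1$ it is \textit{properly edge-colored}. It is \textit{strongly edge-colored} if any two edges of the same color are disjoint and are not joined by an edge, and \textit{rainbow} if no color is repeated. The \textit{$k$th power} of a path or cycle is obtained by joining all vertices at distance at most $k$. A \textit{$K_r$-factor} is a set of disjoint copies of $K_r$ covering all vertices. It is called rainbow if the union of these copies is rainbow.

Minimum degree conditions for spanning subgraphs go back to Dirac's theorem on Hamilton cycles. Hajnal and Szemer\'edi \cite{HS} proved that an $n$-vertex graph $G$ with $r\mid n$ and minimum degree $\delta(G)\geq(1-\frac1r)n$ has a $K_r$-factor. P\'osa (for $r=3$) and Seymour conjectured that this degree condition even forces the $(r-1)$th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved the conjecture for large $n$.

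Rainbow versions of these theorems have been studied mainly for bounded colorings. Albert, Frieze and Reed \cite{AFR} found rainbow Hamilton cycles in $\mu n$-bounded complete graphs, where $\mu>0$ is a small constant. Coulson and Perarnau \cite{CP2} showed that $\delta(G)\geq n/2$ already suffices, and they proved a similar exact result for perfect matchings in bipartite graphs \cite{CP1}. Coulson, Keevash, Perarnau and Yepremyan \cite{CKPY} suggested that bounded colorings never change a Dirac-type threshold asymptotically, and verified this for factors; see also \cite{KMP}. For powers of cycles, the best result is the following case of the rainbow bandwidth theorem.

\begin{theorem}[Glock and Joos, \cite{GJ}]\label{GJ}
For all $r\geq2$ and $\eps>0$ there is $\mu>0$ such that, for large $n$, every $\mu n$-bounded $n$-vertex graph $G$ with $\delta(G)\geq(1-\frac1r+\eps)n$ contains a rainbow $(r-1)$th power of a Hamilton cycle.
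\end{theorem}

In a strongly edge-colored graph the color classes may be large. Cheng, Sun, Tan and Wang \cite{CSTW} conjectured that $\delta(G)>n/2$ nevertheless forces a rainbow Hamilton cycle, and Ding, Hu and Jiang \cite{DHJ} proved this for large $n$. Their Lemma \ref{almost} below also extends Theorem \ref{GJ} to strongly edge-colored graphs. In both settings, then, the exact threshold is known for $r=2$. For $r\geq3$, to our knowledge, all results have an error term $\eps n$, even for triangle factors.

\begin{question}\label{Q}
Let $r\geq3$. Does the P\'osa--Seymour condition force a rainbow $(r-1)$th power of a Hamilton cycle, or a rainbow $K_r$-factor, in $\mu n$-bounded graphs and in strongly edge-colored graphs? If not, how large must the error term be?
\end{question}

In this paper, we answer Question \ref{Q} for large $n$. For bounded colorings the answer depends on the local bound, in contrast with the case $r=2$.

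\begin{theorem}\label{bounded}
For every $r\geq3$ there exist $\mu,C>0$ and $n_0\in\mathbb N$ such that the following holds for all $n\geq n_0$ and $\ell\geq1$. If $G$ is a $\mu n$-bounded and locally $\ell$-bounded $n$-vertex graph with
\[
\delta(G)\geq\Bigl(1-\frac1r\Bigr)n+C(\ell-1),
\]
then $G$ contains a rainbow $(r-1)$th power of a Hamilton cycle. In particular, $\delta(G)\geq(1-\frac1r)n$ suffices when $G$ is properly edge-colored and $\mu n$-bounded.
\end{theorem}

\begin{theorem}\label{strong}
For every $r\geq3$ there exists $n_0\in\mathbb N$ such that every strongly edge-colored graph $G$ on $n\geq n_0$ vertices with $\delta(G)>(1-\frac1r)n$ contains a rainbow $(r-1)$th power of a Hamilton cycle.
\end{theorem}

For $r\geq3$, Theorem \ref{GJ} follows from Theorem \ref{bounded} by taking $\ell\leq\eps n/C$. We also obtain the Hajnal--Szemer\'edi bound for rainbow factors.

\begin{cor}\label{factor}
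Let $r\geq3$, let $\mu>0$ be small, and let $n$ be large. Suppose that $G$ is an $n$-vertex graph with $\delta(G)\geq(1-\frac1r)n$ that is either strongly edge-colored, or properly edge-colored and $\mu n$-bounded. Then $G$ contains a rainbow $(r-1)$th power of a Hamilton path. If $r\mid n$, then $G$ contains a rainbow $K_r$-factor.
\end{cor}

\begin{proof}
As in \cite{DHJ}, add a vertex adjacent to everything and give each new edge its own new color. This preserves the hypothesis on the coloring, and the minimum degree now exceeds $(1-\frac1r)(n+1)$. Apply Theorem \ref{bounded} or \ref{strong} and delete the new vertex. If $r\mid n$, cut the resulting path into intervals of $r$ vertices.
\end{proof}

The $(r-1)$th power of an $n$-cycle has no independent set of size $\lfloor n/r\rfloor+1$. So minimum degree at least $(1-\frac1r)n$ is needed even without colors. The next proposition shows that the term $C(\ell-1)$ in Theorem \ref{bounded} has the right order, and that the inequality in Theorem \ref{strong} must be strict. Its first construction is similar to one of Hu, Li, Wang and Yang \cite{HLWY} for incompatibility systems.

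\begin{prop}\label{sharp}
Let $r\geq3$ and $n=ra$.
\begin{enumerate}[\rm(a),leftmargin=2em]
\item If $\ell\geq2$ divides $a+1$, then some $\ell$-bounded $n$-vertex graph with minimum degree $(1-\frac1r)n+\ell-2$ has no rainbow $K_r$-factor, and hence no rainbow $(r-1)$th power of a Hamilton cycle.
\item If $a$ is odd, then some strongly edge-colored $n$-vertex graph with minimum degree $(1-\frac1r)n$ has no rainbow $(r-1)$th power of a Hamilton cycle.
\end{enumerate}
\end{prop}

\begin{proof}
Let a set $A$ of $a+1$ vertices induce disjoint copies of $K_\ell$, and let every other vertex be adjacent to everything. The minimum degree is $(1-\frac1r)n+\ell-2$.

For (a), order the vertices so that $A$ comes last. For each vertex $w$ and each of the copies $Q$ of $K_\ell$, let the edges from $w$ to the later vertices of $Q$ form a color class. Give each remaining edge its own color. No rainbow triangle has two vertices in $A$, so $a$ rainbow copies of $K_r$ cannot cover $A$.

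For (b), take $\ell=2$, give the matching inside $A$ a single color, and give every other edge its own color. A rainbow power of a Hamilton cycle uses at most one edge inside $A$. So at least $a$ of the $a+1$ distances between consecutive vertices of $A$ on the cycle are at least $r$. This forces $n\geq ra+1$.
\end{proof}

We end this section with an outline of the proof. As in \cite{KSS}, we first separate the nearly independent sets of size about $n/r$ from the rest of the graph. Following Coulson and Perarnau \cite{CP2}, we then fix a rainbow matching of atypical edges. A cyclic word records how these edges correct the sizes of the parts. For strongly edge-colored graphs, this word uses no more edges than the number of colors that the degree condition guarantees. Finally, we place the vertices on a cycle by the local lemma for random bijections \cite{LS,BKP,KSV}. We do not ask this placement to be a power of a cycle. We ask that the edges inside short windows have distinct colors, and that each window inherit the structure of $G$. The vertices can then be rearranged within windows with no regard to colors. Random sets of constant size have been used for related purposes in \cite{CKPY,KMPo}.

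\medskip
\noindent\textbf{Notations.} For a vertex $v$ and a vertex set $X$, let $d(v,X)=|N(v)\cap X|$, let $N(X)$ be the set of common neighbors of $X$, and let $e(X)$ be the number of edges inside $X$. The vertices of $\nn(v)=V(G)\setminus N(v)$ are the \textit{non-neighbors} of $v$. They include $v$ itself. We abbreviate $X\cup\{v\}$ to $X+v$. Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left. Constants hidden by $O(\cdot)$ depend only on $r$, or on $p$ in Section \ref{sec:chains}. We omit inessential rounding.

\section{Preliminaries}

\subsection{Probabilistic and structural tools}

Let $X_1,\dots,X_t,Y_1,\dots,Y_t$ be disjoint finite sets with $|X_i|=|Y_i|$. Let $\phi$ be the union of independent uniformly random bijections $X_i\to Y_i$. A \textit{canonical event} states that $\phi$ extends a given nonempty partial map. It \textit{involves} the elements of the domain and of the range of that map. The following form of the local lemma is immediate from \cite[Lemma 2.1 and Theorem 2.2]{KSV}, which extend a result of Lu and Sz\'ekely \cite{LS}.

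\begin{lemma}[\cite{KSV}]\label{LLL}
Consider a family of canonical events, each involving at most $s$ elements. Suppose that, for every element, the events involving it have total probability at most $1/(4s)$. Then with positive probability none of the events occurs.
\end{lemma}

We use the Beck--Fiala theorem in its vector form.

\begin{lemma}[Beck and Fiala, \cite{BF}]\label{BF}
Let $v_1,\dots,v_t$ be real vectors with $\|v_i\|_1\leq K$, and let $0\leq\eps\leq1$. Then some $I\subseteq[t]$ satisfies $\|\sum_{i\in I}v_i-\eps\sum_{i\in[t]}v_i\|_\infty\leq2K$.
\end{lemma}

The next lemma is a consequence of the induced matching theorem of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}[Corollary 2.5, \cite{DHJ}]\label{almost}
Let $1/n\ll\mu<1$. From a strongly edge-colored $n$-vertex graph one can obtain a $\mu n$-bounded spanning subgraph by deleting at most $\mu^2n$ edges at each vertex.
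\end{lemma}

We also need the degree form of the regularity lemma, together with the embedding lemma. We state only the consequence that we use.

\begin{lemma}[see \cite{KS}]\label{reg}
Let $1/N\ll1/k_0\ll\xi\ll\zeta,\sigma,1/p,1/t$. Every $N$-vertex graph has a partition into a set of at most $\xi N$ vertices and at most $k_0$ clusters of equal size, and a graph $R$ on the clusters, such that:
\begin{enumerate}[\rm(a),leftmargin=2em]
\item each vertex in a cluster has at most $2\sigma N$ neighbors outside the clusters adjacent to its own in $R$;
\item if $p$ clusters form a clique of $R$, then any subsets of them of relative size at least $\zeta/2$ contain a complete $p$-partite graph with $t$ vertices in each subset.
\end{enumerate}
\end{lemma}

\subsection{Spanning chains in robust graphs}\label{sec:chains}

A \textit{$p$-walk} is a sequence of vertices in which any two entries at distance at most $p-1$ are adjacent. A \textit{$p$-chain} is a $p$-walk with distinct entries, and its \textit{length} is the number of entries. An $N$-vertex graph $F$ is \textit{$(p,\eta,\gamma)$-robust} if the following hold.
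\begin{enumerate}[label=\rm({\bfseries R\arabic*})]
\item\label{R1} Every vertex has at most $(1/p+\eta)N$ non-neighbors.
\item\label{R2} Every set of at least $(1/p-\gamma)N$ vertices spans at least $\gamma N^2$ edges.
\item\label{R3} If $p=2$, then every partition of $V(F)$ into two sets of size at least $N/3$ has at least $\gamma N^2$ crossing edges.
\end{enumerate}
When $\eta\ll\gamma\ll1/p$, every set $X$ of at most $p-1$ vertices in such a graph satisfies
\begin{equation}\label{common}
|N(X)|\geq(1/p-p\eta)N\qquad\text{and}\qquad e(N(X))\geq\gamma N^2.
\end{equation}
This part contains no colors. Its main result, Lemma \ref{hamilton}, is a version of the non-extremal case of \cite{KSS} with prescribed ends. We prove it by the absorbing method \cite{RRS,LSS}, starting with a counting lemma.

\begin{lemma}\label{count}
Let $p\geq1$, let $L$ be sufficiently large in terms of $p$, and suppose $1/N\ll\eta,\beta\ll\gamma\ll1/L$. Let $F$ be a $(p,\eta,\gamma)$-robust graph on $N$ vertices.
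\begin{enumerate}[\rm(a),leftmargin=2em]
\item $F$ contains at least $\beta N^L$ $(p+1)$-chains of length $L$.
\item If $p\geq2$, then every neighborhood contains at least $\beta N^L$ $p$-chains of length $L$.
\item If $p\geq2$ and $x,y$ are disjoint ordered $(p-1)$-cliques, then there are at least $\beta N^L$ sequences $z$ of length $L$ such that $xzy$ is a $p$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\gamma/10$. In each case we give a procedure that picks at most $T=T(p)$ new vertices and finds the required sequence among them, with repetitions allowed. Every step picks one of at least $\rho N/2$ vertices or one of at least $\rho N^2$ pairs.

This is enough. Indeed, $T$ independent random vertices follow the procedure with probability bounded below in terms of $\gamma$ and $p$. So some fixed sequence of $L$ indices in $[T]$ works with probability at least $\theta=\theta(\gamma,p,L)>0$. View the adjacencies required by this sequence as a graph on the indices and the prescribed vertices. By the Cauchy--Schwarz inequality, if we duplicate an index, then the probability that all adjacencies hold remains at least the square of its previous value. After at most $L$ duplications we see that a uniformly random $L$-tuple works with probability at least $\theta^{2^L}$. Tuples with a repeated or prescribed vertex are negligible.

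For (a), use \eqref{common} to pick a $(p-1)$-clique and an edge in its common neighborhood, and walk around the resulting $(p+1)$-clique. For (b), start this clique with the given vertex, and walk around its other $p$ vertices.

For (c), extend $x$ forwards and $y$ backwards by $p$ new vertices each. It remains to find a $p$-walk between the two new ordered $p$-cliques. Say that two $p$-cliques are \textit{linked} if they are joined by a sequence of $p$-cliques of picked vertices in which consecutive members share at least $p-1$ vertices. We show, by downward induction on the size of $S=K\cap K'$, that any two $p$-cliques $K,K'$ of picked vertices can be linked by boundedly many further picks. We may assume $|S|\leq p-2$.
\vspace{0.5em}

\noindent\textbf{Case 1.} Some $v\in K\setminus S$ and $v'\in K'\setminus S$ satisfy $|N(S+v+v')|\geq\rho N$.
\vspace{0.5em}

Pick $w\in N(S+v+v')$, and extend $S+v+w$ and $S+v'+w$ to $p$-cliques $K_1$ and $K_2$. Consecutive members of $K,K_1,K_2,K'$ share more than $|S|$ vertices, so induction applies.
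\vspace{0.5em}

\noindent\textbf{Case 2.} There are no such $v$ and $v'$.
\vspace{0.5em}

By \eqref{common} we have $|S|=p-2$. Write $K=S+u+v$ and $K'=S+u'+v'$.

If $p=2$, then $N(v)$ and $N(v')$ share fewer than $\rho N$ vertices and cover all but $2\rho N$ vertices. Applying \ref{R3} to $N(v)$ and $\nn(v)$ gives at least $\gamma N^2/2$ edges $ww'$ with $w\in N(v)$ and $w'\in N(v')$. Pick one and use the sequence $K,vw,ww',w'v',K'$.

Let $p\geq3$. Each of $u$ and $v$ has fewer than $\rho N$ neighbors in $N(S+v')$. So \ref{R1} and \eqref{common} give $|\nn(u)\cup\nn(v)|\leq(1/p+3\rho)N$, and the same holds for $u',v'$. Let $S'$ be $S$ with one vertex removed, and pick an edge $ww'$ in $N(S'+v+v')$. The $p$-cliques $K_1=S'+v+w+w'$ and $K_2=S'+v'+w+w'$ share $p-1$ vertices. Moreover,
\[
|N(S'+u+v+w)|\geq N-(p-2)(1/p+\eta)N-(1/p+3\rho)N\geq\rho N.
\]
Hence the pair $K,K_1$ falls under Case 1, and so does the pair $K',K_2$. This completes the induction.
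\vspace{0.5em}

Suppose that two ordered $p$-cliques differ in just one entry. Then their concatenation is a $p$-walk. Inside a $(p+1)$-clique, three such replacements interchange any two entries. Pick a $(p+1)$-clique $Q$, and link both of our ordered cliques to a $p$-subset of $Q$. We obtain the required $p$-walk, of bounded length, passing through $Q$. Going around $p$ or all $p+1$ vertices of $Q$ lengthens it by $p$ or by $p+1$. So every sufficiently large length is attained.
\end{proof}

The next lemma is proved by linear programming duality, in the spirit of \cite{KM}.

\begin{lemma}\label{frac}
Let $p\geq2$ and $\eta\ll\gamma\ll1/p$. Let $R$ be a $k$-vertex graph in which every vertex has at most $(1/p+\eta)k$ non-neighbors and every set of at least $(1/p-\gamma)k$ vertices spans an edge. Then the $p$-cliques of $R$ have nonnegative weights that sum to $1$ at every vertex.
\end{lemma}

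\begin{proof}
Otherwise Farkas' lemma gives vertex weights $y_1\leq\dots\leq y_k$ that have negative sum, but nonnegative sum on every $p$-clique. Put $f(t)=y_{\lceil tk\rceil}$ for $0<t\leq1$, and $\theta=1/p+\eta$. Let $\lambda_i=y_{\lfloor i\theta k\rfloor+1}$ for $0\leq i\leq p-1$, and let $\lambda_i'=f(i\theta-\gamma)$ for $1\leq i\leq p-1$.

Any $i$ vertices have a common neighbor of weight at most $\lambda_i$. The common neighborhood of any $i-1$ vertices contains an edge whose ends have weight at most $\lambda'_i$. Building $p$-cliques greedily, we get
\[
\Sigma:=\sum_{i=0}^{p-1}\lambda_i\geq0\qquad\text{and}\qquad\Sigma-\lambda_{i-1}-\lambda_i+2\lambda_i'\geq0\quad(1\leq i\leq p-1).
\]
Let $\Delta=\lambda_{p-1}-\lambda_0\geq0$, so that $p\lambda_{p-1}\leq\Sigma+p\Delta$. We have $f\geq\lambda_i$ on $(i\theta,1]$ and $f\geq\lambda'_i$ on $(i\theta-\gamma,1]$. Therefore
\[
\int_0^1f\geq\theta\Sigma-p\eta\lambda_{p-1}+\gamma\sum_{i=1}^{p-1}(\lambda_i'-\lambda_{i-1})\geq\Bigl(\frac1p-\frac{p\gamma}2\Bigr)\Sigma+\Bigl(\frac\gamma2-p\eta\Bigr)\Delta\geq0,
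\]
a contradiction.
\end{proof}

\begin{lemma}\label{hamilton}
Let $p\geq2$ and $1/N\ll\eta\ll\gamma\ll1/p$. Let $x,y$ be disjoint ordered $(p-1)$-cliques in a $(p,\eta,\gamma)$-robust $N$-vertex graph $F$. Then $F$ has a spanning $p$-chain that starts with $x$ and ends with $y$.
\end{lemma}

\begin{proof}
Take $L=L(p)\geq2p$ and $\beta$ from Lemma \ref{count}, and let $1/N\ll\zeta\ll\tau\ll\sigma\ll\beta$. Choose $(\sigma+\tau)N$ tuples of $L$ distinct vertices one after another, each uniformly among those that avoid $x$, $y$ and the earlier tuples. Whatever the earlier choices, a tuple falls into any one of the families in Lemma \ref{count}(b) and (c) with probability at least $\beta/2$. Let $\mathcal A$ consist of the first $\sigma N$ tuples and $\mathcal R$ of the others. By Chernoff's bound and a union bound, we may assume that:
\begin{itemize}[leftmargin=2em]
\item every neighborhood contains at least $\beta\sigma N/4$ members of $\mathcal A$ that are $p$-chains;
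\item any two disjoint ordered $(p-1)$-cliques are connected, as in Lemma \ref{count}(c), by at least $\beta\tau N/4$ members of $\mathcal R$.
\end{itemize}
Using Lemma \ref{count}(c), greedily join $x$ and the $p$-chains in $\mathcal A$ into one $p$-chain $P$ that starts with $x$ and avoids $y$ and $\mathcal R$. Let $F'$ be obtained from $F$ by deleting the vertices of $P$, $y$ and $\mathcal R$. This removes $O(\sigma N)$ vertices.

Apply Lemma \ref{reg} to $F'$ with $t=\lceil1/\zeta\rceil$, obtaining a graph $R$ on clusters of size $s$. By Lemma \ref{reg}(a), \ref{R1} and \ref{R2}, the graph $R$ satisfies the hypotheses of Lemma \ref{frac} with parameters $\eta+O(\sigma)$ and $\gamma/2$. Let $w$ be the resulting weights. For each $p$-clique $K$ of $R$, remove $\lfloor(1-\zeta/2)w(K)s/t\rfloor$ disjoint complete $p$-partite graphs with $t$ vertices in each cluster of $K$. This is possible by Lemma \ref{reg}(b), because every cluster keeps at least $\zeta s/2$ unused vertices. Each of these graphs has a spanning $p$-chain. So at most $\zeta N$ disjoint $p$-chains cover all but $\zeta N$ vertices of $F'$.

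Join $P$, these chains and $y$ by distinct members of $\mathcal R$. At most $(\zeta+L\tau)N<\beta\sigma N/4$ vertices remain. Insert each of them into the middle of a different $p$-chain of $\mathcal A$ in its neighborhood.
\end{proof}

The last lemma of this part says that small random subsets inherit robustness.

\begin{lemma}\label{sample}
Let $p\geq2$ and $1/N\ll1/k\ll\eta\ll\gamma'\ll\gamma\ll1/p$. Let $F$ be a $(p,\eta,\gamma)$-robust $N$-vertex graph. With probability at least $1-k^{-3}$, a sample of $k$ independent uniformly random vertices consists of distinct vertices and induces a $(p,2\eta,\gamma')$-robust graph.
\end{lemma}

\begin{proof}
For a vertex $v$, consider the three densities $|\nn(v)|/N$, $e(\nn(v))/N^2$ and $e(N(v),\nn(v))/N^2$. Condition on each sampled vertex in turn and apply the bounded differences inequality. With the required probability the vertices are distinct, and for every sampled $v$ these densities are within $\eta$ of their counterparts in the sample. This gives \ref{R1}.

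Suppose that a set $Y$ in the sample violates \ref{R2}. Some $v\in Y$ has $O(\gamma'k)$ neighbors in $Y$. By \ref{R1}, its non-neighborhood in the sample differs from $Y$ in $O(\gamma'k)$ vertices. So in $F$ the set $\nn(v)$ has size at least $(1/p-O(\gamma'))N$ and spans $O(\gamma'N^2)$ edges, a contradiction.

Suppose that $p=2$ and a partition $Y,Y'$ with $|Y'|\geq k/2$ violates \ref{R3}. Some $v\in Y$ has $O(\gamma'k)$ neighbors in $Y'$. Its non-neighborhood in the sample then differs from $Y'$ in $O(\gamma'k)$ vertices and has size $(1/2\pm O(\gamma'))k$. So $N(v),\nn(v)$ violates \ref{R3} in $F$.
\end{proof}

\section{Proof of Theorems \ref{bounded} and \ref{strong}}

In this section, we prove the following statement, which contains both theorems.

\begin{theorem}\label{main}
Let $r\geq3$ and $1/n\ll\mu\ll1/r$. Let $G$ be an edge-colored $n$-vertex graph satisfying one of the following.
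\begin{enumerate}[\rm(I)]
\item $G$ is $\mu n$-bounded, $\delta(G)\geq(1-\frac1r)n$, and for every edge $uv$ at most $\mu n$ common neighbors $w$ satisfy $c(uw)=c(vw)$.
\item $G$ is strongly edge-colored and $\delta(G)>(1-\frac1r)n$.
\end{enumerate}
Then $G$ contains a rainbow $(r-1)$th power of a Hamilton cycle.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{bounded} and \ref{strong}]
Theorem \ref{strong} is case (II). For Theorem \ref{bounded}, take $C=1/\mu$. For a fixed vertex $u$, at most $(\ell-1)n$ pairs $(v,w)$ with $v\neq u$ satisfy $c(uw)=c(vw)$. So at most $(\ell-1)/\mu$ edges at $u$ violate the last condition in (I). Delete all violating edges and apply case (I).
\end{proof}

We prove Theorem \ref{main} by constructing a partition of $G$, a rainbow matching (Lemma \ref{matching}), a cyclic pattern (Lemma \ref{pattern}) and a placement of the vertices (Lemma \ref{place}). Write $n=ra+b$, with $0\leq b<r$ in case (I) and $1\leq b\leq r$ in case (II). In both cases
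\begin{equation}\label{nondeg}
|\nn(v)|\leq a\quad\text{for every vertex }v.
\end{equation}

\subsection{The partition}

Choose $\mu\ll\gamma_0\ll\gamma_1\ll\dots\ll\gamma_{2r+2}\ll1/r$. Let $q\geq0$ be maximal such that $G$ has disjoint $a$-sets $W_1,\dots,W_q$, each spanning at most $\gamma_{2q}n^2$ edges. Let $W$ be the set of remaining vertices and let $p=r-q$. Then every $a$-subset of $W$ spans more than $\gamma_{2q+2}n^2$ edges.

Call $G$ \textit{split} if $p=2$ and $W$ contains disjoint $a$-sets $W_{r-1},W_r$ with at most $\gamma_{2q+1}n^2$ edges between them. Put $(\alpha,\gamma)=(\gamma_{2q+1},\gamma_{2q+2})$ if $G$ is split, and $(\alpha,\gamma)=(\gamma_{2q},\gamma_{2q+1})$ otherwise. Choose further constants with
\[
1/n\ll\mu\ll\alpha\ll\eps\ll1/m\ll\beta\ll\nu\ll\gamma'\ll\gamma\ll1/r.
\]

Put $W_i^*=W_i$ for $i\leq q$. If $G$ is split, put $W_{r-1}^*=W_r$ and $W_r^*=W_{r-1}$. By \eqref{nondeg}, every vertex $v$ satisfies
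\begin{equation}\label{trade}
|\nn(v)\setminus W_i^*|\leq d(v,W_i^*).
\end{equation}
A pair $(v,w)$ with $v\in W_i$ is \textit{wrong} if $w\in N(v)\cap W_i^*$ or $w\in\nn(v)\setminus W_i^*$. By \eqref{trade}, there are at most $4r\alpha n^2$ wrong pairs. A vertex is \textit{typical} if it occurs in at most $\eps^2n$ wrong pairs and, when $p=0$ or $G$ is split, lies in some $W_i$. All but at most $\eps^2n$ vertices are typical.

For $i\leq q$ let $A_i=\{v:d(v,W_i)\leq\nu n\}$, and let $B=V(G)\setminus\bigcup_{i\leq q}A_i$. If $G$ is split, let
\[
B_1=\{v:d(v,W_r)\leq\nu n\},\quad B_2=\{v:d(v,W_{r-1})\leq\nu n\},\quad Z=B\setminus(B_1\cup B_2).
\]
By \eqref{trade}, the sets $A_1,\dots,A_q,B_1,B_2$ are disjoint. The definitions and \eqref{trade} also give the following.
\begin{enumerate}[label=\rm({\bfseries A\arabic*})]
\item\label{A1} The sets $A_i$, $B$, $B_1$, $B_2$ contain the same typical vertices as $W_i$, $W$, $W_{r-1}$, $W_r$, respectively.
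\item\label{A2} Let $(X,X^*)$ be $(A_i,A_i)$, $(B_1,B_2)$ or $(B_2,B_1)$. Every $v\in X$ has at most $2\nu n$ neighbors in $X^*$ and at most $2\nu n$ non-neighbors outside $X^*$. If $v$ is typical, both bounds improve to $\eps n$.
\item\label{A3} Every vertex of $B$ has at least $\nu n/2$ neighbors in each $A_i$. A typical vertex of $B$ has at most $\eps n$ non-neighbors outside $B$. Every vertex of $Z$ has at least $\nu n/2$ neighbors in each of $B_1$ and $B_2$.
\end{enumerate}
If $G$ is split, we distinguish three situations:
\begin{enumerate}[label=\rm({\bfseries S\arabic*})]
\item\label{S1} $|Z|\geq2$;
\item\label{S2} $|Z|\leq1$ and $\max\{|B_1|,|B_2|\}\geq a$;
\item\label{S3} $|Z|\leq1$ and $|B_1|,|B_2|\leq a-1$.
\end{enumerate}

\subsection{A rainbow matching}

For $i\leq q$ let $s_i=|A_i|-a$, so $|s_i|\leq\eps^2n$. Whenever $s_i>0$, put $F_i=G[A_i]$, and let $k_i=2s_i$ in case (I) and $k_i=2s_i-1$ in case (II). By \eqref{nondeg} we have $\delta(F_i)\geq s_i$. In situation \ref{S2}, let $F_0$ be the bipartite graph between $B_1$ and $B_2$, and put $k_0=2$. By \eqref{nondeg}, every vertex on the smaller side of $F_0$ has a neighbor on the other side.

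We have defined at most $r$ vertex-disjoint graphs $F_i$. They satisfy
\[
\Delta(F_i)\leq2\nu n,\qquad e(F_i)\geq\frac{k_in}{5r},\qquad\sum_ik_i\leq\frac{\eps n}4.
\]
Related statements for a single graph appear in \cite{CP2} and \cite{DHJ}. We need all the matchings at once.

\begin{lemma}\label{matching}
There is a rainbow matching $M$ consisting of $k_i$ edges from each $F_i$, and there is a $\mu n$-bounded spanning subgraph $H_0$ of $G$ that uses no color of $M$, such that $d_{H_0}(v)\geq d_G(v)-2\eps n$ for every vertex $v$.
\end{lemma}

\begin{proof}
We use the following greedy step. Suppose that each subgraph $F_i'\subseteq F_i$ has maximum degree at most $D$, is $D$-bounded, and has at least $3rDh_i$ edges, where $D>0$. Then there is a rainbow matching with $h_i$ edges from each $F_i'$. Indeed, treat the graphs in increasing order of $h_i$. When we select an edge of $F_i'$, fewer than $rh_i$ edges have been selected, and each of them excludes at most $3D$ edges of $F_i'$.
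\vspace{0.5em}

\noindent\textbf{Case (I).} Associate a vector with each color. It records the number of edges of that color at each vertex of $G$, at each vertex of $\bigcup_iF_i$, and in each $F_i$. Its $\ell_1$-norm is at most $5\mu n$. Lemma \ref{BF} gives a set $\mathcal C$ of colors that receives an $\eps$-fraction of each of these counts, up to an error of $10\mu n$.

Let $F_i'$ consist of the edges of $F_i$ with colors in $\mathcal C$. Then $\Delta(F_i')\leq3\eps\nu n$ and $e(F_i')\geq\eps k_in/(6r)$. The greedy step with $D=3\eps\nu n$ and $h_i=k_i$ gives $M$. Obtain $H_0$ from $G$ by deleting all edges with colors in $\mathcal C$.
\vspace{0.5em}

\noindent\textbf{Case (II).} Put $D=2\nu n$. Call a color \textit{heavy} in $F_i$ if it occurs on more than $D$ edges of $F_i$. No color is heavy in $F_0$. Indeed, the ends in $B_1$ of a color class of $F_0$ form an independent set, which has size at most $D$ by \ref{A2}.

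A color that is heavy in $F_i$ occurs in no other $F_j$. For if an edge $uv$ of $F_j$ has this color, then all edges of this color in $F_i$ lie in $\nn(u)\cap A_i$, which has size at most $D$.

Fix $i\geq1$. Let $t_i$ be the number of heavy colors in $F_i$, and let $T$ be the subgraph formed by their edges. The edges meeting a given edge $uv$ of $T$ have distinct colors, so $d_T(u)+d_T(v)\leq t_i+1$. Summing over $uv$ and using the Cauchy--Schwarz inequality, we get
\[
\frac{4e(T)^2}{|A_i|}\leq\sum_vd_T(v)^2\leq(t_i+1)e(T).
\]
Hence $F_i'=F_i-E(T)$ satisfies
\[
e(F_i')\geq\frac{s_i|A_i|}2-\frac{(t_i+1)|A_i|}4=\frac{(k_i-t_i)|A_i|}4.
\]
Apply the greedy step with $h_i=\max\{k_i-t_i,0\}$, and with $F_0'=F_0$ and $h_0=2$. Then add, for each $i\geq1$, a further $k_i-h_i\leq t_i$ edges of $F_i$ with distinct heavy colors. This is possible because each heavy color contains a matching of size more than $D>2\sum_ik_i$. We obtain $M$.

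Finally, obtain $H_0$ from the subgraph in Lemma \ref{almost} by deleting the colors of $M$. The coloring is proper, so this costs at most $|M|$ further edges at each vertex.
\end{proof}

\subsection{The pattern}

We will place the vertices on the \textit{positions} of a cycle $\mathbb Z_n$. Two distinct positions are \textit{close} if their distance is at most $r-1$. A \textit{pattern} assigns to each position a letter from $[r]\cup\{*\}$. A letter $i\leq q$ stands for $A_i$. The letters $q+1,\dots,r,*$ stand for $B$, and the positions carrying them are the \textit{$B$-positions}. A \textit{star} is a position carrying $*$. A \textit{double} is a pair of close positions carrying the same letter of $[r]$.

\begin{lemma}\label{pattern}
There is a pattern with the following properties.
\begin{enumerate}[label=\rm({\bfseries B\arabic*})]
\item\label{B1} Each letter $i\leq q$ occurs $|A_i|$ times, and there are $|B|$ $B$-positions.
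\item\label{B2} Only letters $i\leq q$ with $s_i>0$ form doubles, and the letter $i$ forms at most $k_i$ of them. There are at most $2\eps^2n$ stars.
\item\label{B3} If $G$ is split, the $B$-positions are divided cyclically into a first arc of $|B_1\cup Z|$ positions and a second arc of $|B_2|$ positions. At each of the two boundaries, the two consecutive $B$-positions form either a \emph{gap} (they are at distance $r$ and enclose a double) or a \emph{bridge} (they are close). The bridges are the only close pairs between the arcs. There are two bridges in \ref{S1} and \ref{S2}, and $|Z|$ bridges in \ref{S3}.
\item\label{B4} The doubles, stars and bridges are pairwise at distance at least $20m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_*=\max\{|B|-pa,0\}$, and choose integers $s_{q+1},\dots,s_r\leq0$ with sum $\min\{|B|-pa,0\}$. Then $s_1+\dots+s_r+s_*=b$. Make a list $j_1,\dots,j_g$ in which each letter $j$ with $s_j<0$ occurs $-s_j$ times. Make a list $i_1,\dots,i_{g+b}$ in which each letter $i$ with $s_i>0$, possibly $*$, occurs $s_i$ times.

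The pattern consists of $a$ \textit{rounds}. We keep a current order of $[r]$, and a \textit{plain} round lists $[r]$ in this order. We use four kinds of \textit{moves}.
\begin{itemize}[leftmargin=2em]
\item \textit{Substituting $j$}: in one round, replace $j$ by $*$.
\item \textit{Inserting $i$}: in one round, write $i$ twice in succession if $i\in[r]$, or append a star if $i=*$.
\item \textit{Exchanging $(i,j)$}, when $i$ precedes $j$: in one round, replace $j$ by $i$. Then interchange $i$ and $j$ in the order.
\item \textit{Swapping $(i,j)$}, when $j$ precedes $i$: interchange $i$ and $j$ in the order between two plain rounds.
\end{itemize}
Each move creates either one star or one double of the letter $i$. All other consecutive occurrences of a letter of $[r]$ remain at distance at least $r$.

Treat $t=1,\dots,g+b$ in turn. If $t\leq g$ and $i_t=*$, substitute $j_t$. If $t\leq g$ and $i_t\neq*$, exchange and swap $(i_t,j_t)$, in whichever succession the current order permits. These two moves restore the order. If $t>g$, insert $i_t$. Separate consecutive moves by $30m$ plain rounds. This uses $O(\eps^2mn)$ rounds, and we finish with a \textit{final stretch} of at least $0.99a$ plain rounds. Each letter $i\in[r]$ now occurs $a+s_i$ times, and there are $s_*$ stars. A letter $i$ forms at most $2s_i$ doubles, and at most $2s_i-1$ if it is inserted. This gives \ref{B1}, and also \ref{B2} in case (I).

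In case (II) we have $b\geq1$, and we save one double for every other letter as follows. For each $i\in[r]$ with $s_i>0$ that is never inserted, \textit{mark} the first pair $(i_t,j_t)$ with $i_t=i$. Choose the initial order so that, for each $j$, the letters in marked pairs with $j$ stand directly before $j$, with earlier pairs nearer to $j$. Also put $i_{g+b}$ last, unless it is $*$.

When a marked pair is reached, $i_t$ stands directly before $j_t$. We perform its exchange and omit its swap. At the last insertion, each letter therefore stands at most one place later than it did initially. The round of this insertion has length $r+1$, and its extra letter is at the end. So we may return to the initial order directly after it without creating another double. This proves \ref{B2}.

It remains to arrange \ref{B3}. Two consecutive $B$-positions well inside the final stretch form a bridge, and $B$-positions two steps apart there are at distance $r$. Each arc has to cover about half of the cycle. So in \ref{S1} and \ref{S2} we put both boundaries well inside the final stretch.

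In \ref{S3} we have $|B|\leq2a-2+|Z|$, so there are no stars and $s_{r-1}+s_r\leq|Z|-2$. We may choose $s_{r-1},s_r$ and the list so that $j_1=r$. If $Z=\emptyset$, we also require that $j_2=r$ when $|B_1|$ is odd, and $j_2=r-1$ when $|B_1|$ is even.

Consider the moves for a pair with $j_t\in\{r-1,r\}$, and let $j'$ be the other one of these two letters. During these moves, the occurrences of $j'$ are exactly $r$ apart. There is at most one $j_t$ between consecutive occurrences of $j'$. One $j_t$ is omitted, and the relative order of $j_t$ and $j'$ is the same before and after the moves. So exactly one pair of consecutive occurrences of $j'$ has no $j_t$ between them. The $r-1$ positions in between carry at most $r-2$ different letters, so this pair is a gap. Apart from these gaps, the letters $r-1$ and $r$ alternate.

Start the first arc at the gap for $t=1$. If $|Z|=1$, this arc ends at a bridge well inside the final stretch. If $Z=\emptyset$, consider the $B$-positions between the gaps for $t=1$ and $t=2$. There are $O(m)$ of them, and their number is odd exactly when $j_2=r$. So it has the parity of $|B_1|$. Shorten the final stretch and add as many plain rounds between the moves for $t=1$ and $t=2$. Each such round raises the number by two, so we can make it equal to $|B_1|$. This proves \ref{B3}, and \ref{B4} holds by construction.
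\end{proof}

\subsection{Blocks and cores}

Discard edges of $M$ so that, for each $1\leq i\leq q$, it has as many edges in $A_i$ as there are doubles of the letter $i$. Let $S$ consist of $V(M)$ and all vertices that are not typical. We call its elements \textit{special}. Then $|S|\leq\eps n$. Obtain $H$ from $H_0$ by deleting all edges inside $S$ and adding $M$. Thus $H$ is $\mu n$-bounded, the colors of $M$ occur only once in $H$, and $d_H(v)\geq d_G(v)-3\eps n$ for every $v$.

We call the doubles, stars and bridges \textit{sites}, and we fix the positions of the special vertices as follows.
\begin{itemize}[leftmargin=2em]
\item Put the edges of $M$ inside $A_i$ on the doubles of the letter $i$.
\item In \ref{S2}, put the two edges of $M\cap F_0$ on the bridges, with their ends in $B_1$ on the first arc. In \ref{S1} and \ref{S3}, put a vertex of $Z$ on the first-arc position of each bridge.
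\item If $p=0$, put the vertices of $B$ on the stars.
\item Put each remaining special vertex on a position of its own part, at distance at least $20m$ from all sites so far, and declare this position a site. If $G$ is split, use the first arc for $B_1\cup Z$ and the second for $B_2$.
\end{itemize}
The last step is possible because only $O(\eps mn)$ positions are ever excluded.

The other positions are \textit{free}. The non-special vertices fall into \textit{classes}: the sets $A_i\setminus S$, the sets $B_1\setminus S$ and $B_2\setminus S$ if $G$ is split, and the set $U=B\setminus S$ if $p\geq1$ and $G$ is not split. Every free position has a corresponding class. Each class has size at least $n/(2r)$, equal to the number of its free positions.

Call two distinct classes a \textit{full pair}, unless they are $B_1\setminus S$ and $B_2\setminus S$. Each of these two classes also forms a full pair with itself. By \ref{A2} and \ref{A3}, a vertex in one class of a full pair has at most $4\eps n$ non-neighbors in the other, in the graph $H$. Every double and every bridge holds a special vertex. Therefore
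\begin{equation}\label{full}
\text{the classes of two close free positions form a full pair, unless both are $U$.}
\end{equation}

Cut the cycle into consecutive intervals $I_1,I_2,\dots$ of lengths between $3m$ and $6m$, called \textit{blocks}. The \textit{core} $J_j$ of $I_j$ consists of its central $3r$ positions. The sites are at least $20m$ apart. So we can arrange that each site lies in the middle third of a core, and that any two blocks containing sites are separated by at least three other blocks.

Any $r$ consecutive positions that miss the middle thirds carry every letter of $[r]$ exactly once. Each boundary between the arcs lies inside a core, and a block has at least $m$ positions on either side of its core. Hence every class that occurs in $J_j$ has at least $m/(2r)$ free positions in $I_j$.

\begin{lemma}\label{Urobust}
If $U$ is defined, then $H[U]$ is $(p,\nu,\gamma/20)$-robust.
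\end{lemma}

\begin{proof}
We have $U\subseteq W$ and $N:=|U|=pa\pm2\eps n$. So \ref{R1} follows from \eqref{nondeg}. Put $\xi=\gamma/20$. If $Y\subseteq U$ has size at least $(1/p-\xi)N$, then it contains all but $2\xi n$ vertices of some $a$-subset of $W$. Hence $Y$ spans at least $(\gamma-2\xi-3\eps)n^2$ edges of $H$, which gives \ref{R2}.

Suppose that $p=2$ and some partition violates \ref{R3}. Each side has a vertex with at most $3\xi N$ neighbors on the other side. By \ref{R1}, both sides have size at least $a-5\xi n$. So $W$ has two disjoint $a$-sets with at most $(11\xi+3\eps)n^2<\gamma n^2$ edges of $G$ between them. This is impossible, as $G$ is not split.
\end{proof}

A \textit{filling} of a core assigns to each of its free positions a vertex of the corresponding class. It is \textit{valid} if, together with the special vertices of the core, it gives an $r$-chain of $H$.

\begin{lemma}\label{core}
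For every core, a uniformly random filling is valid with probability at least $\beta$.
\end{lemma}

\begin{proof}
A core holds at most two special vertices, and if it holds two, they form an edge of $M$. If $U$ is defined, we fill the positions of class $U$ first.

Suppose that the core contains a star. Then it has no special vertex, and any $r$ consecutive positions include at most $p+1$ $B$-positions. So every $(p+1)$-chain in $H[U]$ of the right length can be used. By Lemmas \ref{Urobust} and \ref{count}(a), these form a fraction of all choices that is bounded below in terms of $\gamma$ and $r$.

Suppose that the core contains no star. Then any $r$ consecutive positions include at most $p$ $B$-positions. Fill the $B$-positions one at a time, so that the occupied ones are always consecutive among the $B$-positions. Start from the special vertex of $B$ if there is one. Each new vertex must be adjacent to at most $p-1$ vertices of $B$ and to at most two special vertices outside $B$. By \eqref{nondeg} and \ref{A2}, the number of choices is at least
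\[
|U|-(p-1)(a+3\eps n)-6\nu n-3r\geq a/2.
\]

Now fill the positions of the other classes one at a time. Let $x$ be such a position, with class $X$, and let $v$ be a special vertex close to $x$. Since $x$ is free, the two positions do not form a double, and they form a bridge only if $v\in Z$. So if $v$ lies in some $A_i$, $B_1$ or $B_2$, then it has at most $2\nu n$ non-neighbors in $X$, by \ref{A2}. Otherwise $v$ is the only special vertex of the core, and it has at least $\nu n/2-\eps n$ neighbors in $X$, by \ref{A3}. Passing from $G$ to $H$ costs $O(\eps n)$ choices. By \eqref{full}, so does adjacency to the vertices on close free positions. Hence at least $\nu n/4$ choices remain for $x$. The lemma follows, since $\beta\ll\nu\ll\gamma$.
\end{proof}

\subsection{Placing the vertices}

A \textit{placement} is a bijection $\phi:\mathbb Z_n\to V(G)$ that puts the special vertices on their fixed positions and respects the classes. A \textit{window} is a set $I_j\cup I_{j+1}$. Two positions are \textit{near} if they lie in a common window. If $U$ is defined, let $X_j$ be the set of vertices of $U$ placed strictly between $J_j$ and $J_{j+1}$. Then $|X_j|\geq m/r$. The window $I_j\cup I_{j+1}$ is \textit{good} if the following hold.
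\begin{enumerate}[label=\rm({\bfseries C\arabic*})]
\item\label{C1} Any two non-special vertices of $\phi(I_j\cup I_{j+1})$ whose classes form a full pair are adjacent in $H$.
\item\label{C2} The core $J_j$ has a valid filling by vertices of $\phi(I_j)$.
\item\label{C3} If $U$ is defined and $p\geq2$, then $H[X]$ is $(p,4\nu,\gamma'/2)$-robust for every $X\subseteq U\cap\phi(I_j\cup I_{j+1})$ with $|X\triangle X_j|\leq20r$.
\end{enumerate}

\begin{lemma}\label{place}
There is a placement for which every window is good and the edges of $H$ between near positions all have distinct colors.
\end{lemma}

\begin{proof}
Let $\phi$ be a uniformly random placement. Fix a window, a free position $x$ in it, and a vertex $v$ in the class of $x$. We claim that
\begin{equation}\label{bad}
\mathbb P(\text{the window is not good}\mid\phi(x)=v)\leq m^{-2}.
\end{equation}
At the cost of an error $O(m^2/n)$, we may fill the other free positions of the window independently. Then \ref{C1} fails with probability $O(m^2\eps)$.

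The block $I_j$ contains at least $m/(10r^2)$ disjoint sets of free positions that avoid $x$ and have the same classes as the free positions of $J_j$. By Lemma \ref{core}, \ref{C2} fails with probability at most $(1-\beta)^{m/(10r^2)}$.

For \ref{C3}, let $X_j'$ be $X_j$ without the vertex at $x$. We use Lemmas \ref{Urobust} and \ref{sample} and Chernoff's bound. With probability $1-O(m^{-3})$, the graph $H[X_j']$ is $(p,2\nu,\gamma')$-robust, and every vertex of $U$ in the window has at most $(1/p+3\nu)|X_j'|$ non-neighbors in $X_j'$. These properties imply \ref{C3}, since $O(r)$ vertices are negligible compared with $\nu m$. This proves \eqref{bad}.

We apply Lemma \ref{LLL} to the free positions and the non-special vertices, with two types of canonical events.
\vspace{0.5em}

\noindent\textbf{Type 1.} The free positions of a window receive a specified assignment that makes the window not good.
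\vspace{0.5em}

Every position lies in two windows. By \eqref{bad}, the events of this type involving a given position have total probability at most $2m^{-2}$. The same bound holds for a given vertex, by conditioning on its position.
\vspace{0.5em}

\noindent\textbf{Type 2.} For two edges $e\neq f$ of $H$ with the same color, their non-special ends receive specified positions such that both $e$ and $f$ join near positions.
\vspace{0.5em}

Here $e,f\notin M$, so each of them has a non-special end. Each position is near to $O(m)$ others, and a specified assignment of $s\leq4$ free positions has probability at most $(3r/n)^s$. So the events for a fixed pair $e,f$ have total probability $O(m^2/n^2)$, unless $e=uw$ and $f=vw$ with $u,v\in S$. In this exceptional case the total is $O(m/n)$. It is zero unless $uv\in M$, because no position is near two different sites.

A non-special vertex $w$ lies in $e\cup f$ for at most $\mu n^2$ pairs $e,f$. It is the middle vertex of at most $|M|$ exceptional pairs with $uv\in M$. So the events involving $w$ have total probability $O(m^2\mu+m\eps)$.

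Now fix a free position $x$. First let $e$ and $f$ be disjoint, with an end of $e$ at $x$. There are $O(m)$ choices for the position of the other end, and the assignments of these two positions have total probability $O(1)$. Given $e$, there are at most $\mu n$ choices for $f$, each contributing a factor $O(m/n)$. The total is $O(m^2\mu)$.

Next let $e\cup f$ be a path through the position $x$. There are $O(m^2)$ choices for its three positions. If one of its end positions is free, then, given the other two vertices, at most $\mu n$ vertices can be placed there. Otherwise its ends form an edge of $M$. Then at most $\mu n$ vertices can be placed in the middle, by the last condition in (I), or because the coloring is proper in (II). The total is again $O(m^2\mu)$.
\vspace{0.5em}

Altogether, the events involving any one element have total probability at most $2m^{-2}+O(m^2\eps)\leq1/(96m)$. Every event involves at most $24m$ elements. Lemma \ref{LLL} completes the proof.
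\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi$ be the placement from Lemma \ref{place}. We rearrange it in two steps.

First, for each $j$, use \ref{C2} to give $J_j$ a valid filling. This takes at most $3r$ transpositions, each between two free positions of $I_j$ of the same class.

Second, suppose that $U$ is defined and $p\geq2$. For each $j$, let $x$ be the sequence of vertices on the last $p-1$ $B$-positions of $J_j$. Let $y$ be the sequence on the first $p-1$ $B$-positions of $J_{j+1}$. These positions lie in outer thirds of the cores, so $x$ and $y$ are ordered cliques in $H[U]$. Let $X$ consist of $x$, $y$ and the vertices of $U$ that now lie between the two cores. Then $|X\triangle X_j|\leq20r$. By \ref{C3} and Lemma \ref{hamilton}, $H[X]$ has a spanning $p$-chain from $x$ to $y$. Write its interior on the $B$-positions between the two cores.

Consider two close positions. If they lie in the same core, their vertices are adjacent in $H$ by the first step. Otherwise both are free, and both lie between the start of $J_j$ and the end of $J_{j+1}$ for some $j$. Their vertices belong to $\phi(I_j\cup I_{j+1})$. If their classes form a full pair, then the vertices are adjacent by \ref{C1}.

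By \eqref{full}, the only remaining possibility is that both classes are $U$. Take $r$ consecutive positions containing both. This interval is not contained in a core, so it misses the middle thirds and has exactly $p$ $B$-positions. Hence $p\geq2$, and the two vertices are at distance at most $p-1$ on the chain from the second step. So they are adjacent as well.

We have found the $(r-1)$th power of a Hamilton cycle in $H$. Each of its edges joins two vertices that $\phi$ placed in a common window. By Lemma \ref{place}, it is rainbow.
\end{proof}

\section{Concluding remarks}

For large $n$, our results give the exact minimum degree that forces a rainbow $(r-1)$th power of a Hamilton cycle in properly edge-colored $\mu n$-bounded graphs. Some bound on the color classes is needed there, since $K_n$ can be properly edge-colored with $n$ colors, while the power has $(r-1)n$ edges. For strongly edge-colored graphs, the threshold for rainbow $K_r$-factors is exact whenever $r\mid n$. The threshold for powers of cycles is exact whenever $2r\nmid n$, and is determined to within one otherwise. It would be interesting to describe all the exceptional graphs with $\delta(G)=(1-\frac1r)n$, as was done for $r=2$ in \cite{DHJ}.

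For $\ell\geq2$, Theorem \ref{bounded} and Proposition \ref{sharp} place the additional minimum degree between $\ell-1$ and $C(\ell-1)$. We have not determined the best value of $C$, nor of $\mu$.

\end{document}
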